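# A short proof of asymptotic stability on the centre manifold of small Dirac standing waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boussaid constructed a centre manifold of real codimension 8 around small standing waves of a resonant nonlinear Dirac equation, and showed that $H^s$ solutions on it, $s>2$, relax to standing waves. We give a short proof. Modulo its kernel and unstable directions, the linearized flow is a small perturbation of the linear Dirac flow. The nonlinear argument then takes one contraction, one bootstrap and one Gronwall inequality. We also correct two hypotheses used to construct the objects in the original statement, and show that its constant must depend on the standing wave.

## 1. Results

Consider, for $\psi:\mathbb R\times\mathbb R^3\to\mathbb C^4$,
$$i\partial_t\psi=H\psi+\nabla F(\psi),\qquad H=-i\sum_{j=1}^3\alpha_j\partial_j+m\alpha_0+V,\tag{1.1}$$
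with the standard Dirac matrices and $m>0$. Put $K(\psi_1,\psi_2)=(\sigma_2\bar\psi_1,\sigma_2\bar\psi_2)$ on $\mathbb C^2\times\mathbb C^2$. We always make the following assumptions of [2].

* $V$ is smooth and Hermitian, commutes with $K$, and satisfies $|\partial^aV|\le C_a\langle x\rangle^{-\rho-|a|}$ with $\rho>5$. The thresholds $\pm m$ are neither eigenvalues nor resonances.
* $H$ has exactly two eigenvalues $\lambda_0<\lambda_1$, both double and in $(-m,m)$. With $\omega=\lambda_1-\lambda_0$, the resonance condition $\lambda_0-\omega<-m$ holds.
* $F:\mathbb C^4\to\mathbb R$ is smooth, $F(z)=O(|z|^4)$, and $F(e^{i\theta}z)=F(Kz)=F(z)$.

Let $\mathcal E_0,\mathcal E_1$ be the eigenspaces, with orthogonal projections $P_0,P_1$. Put $P_d=P_0+P_1$ and $P_c=1-P_d$. Write
$$(f,g)=\int\bar f\cdot g,\qquad \langle f,g\rangle=\operatorname{Re}(f,g),\qquad \Omega(f,g)=\langle if,g\rangle .$$
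Operators are real-linear, and their spectra refer to the complexification.

Fix $s>\beta+2>2$ and $\sigma>3/2$. Set $\|f\|_{H^r_\tau}=\|\langle x\rangle^\tau f\|_{H^r}$ and
$$\|f\|=\|f\|_{H^s},\qquad \Sigma=H^s_6,\qquad \mathcal D=H^s_{-\sigma}\cap B^\beta_{\infty,2}.$$

The main theorem of [2], Theorem 1.3 there, is stated in terms of a family of standing waves and their hyperbolic directions. Its statement therefore presupposes the following.

**(S)** There are smooth maps $S(U)\in\Sigma$ and $E(U)\in\mathbb R$, defined for small $U\in\mathcal E_0\simeq\mathbb C^2$, with $E(0)=\lambda_0$ and
$$HS+\nabla F(S)=ES,\quad P_0S=U,\quad S=U+O(|U|^2),\quad S(e^{i\theta}U)=e^{i\theta}S(U).$$

**(X)** For small $U\ne0$, the operator $L(U)=-i\big(H-E(U)+d^2F(S(U))\big)$ has a real four-dimensional invariant subspace $X_+(U)\subset H^1$ on which its eigenvalues have positive real part.

We shall see that $X_+(U)$ is then the whole unstable space, and that the stable space $X_-(U)$ also has dimension four. Put $N(U)=dS(U)\mathcal E_0$. As in [2], $\mathcal H_c(U)\subset H^s$ is the $\Omega$-orthogonal of $N\oplus X_+\oplus X_-$.

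**Theorem 1.** *Assume (S) and (X). There are $\epsilon>0$, positive continuous functions $r(U)\le|U|^2$ and $C(U)$ on $0<|U|<\epsilon$, and a $C^\infty$ map*
$$\Psi(U,z)\in X_+(U)\oplus X_-(U)\simeq\mathbb R^8,\qquad z\in\mathcal H_c(U),\quad\|z\|<r(U),$$
*with $\|\Psi(U,z)\|\le C(U)\|z\|^2$, such that the following holds. The datum $S(U_0)+z_0+\Psi(U_0,z_0)$ gives a solution $\psi\in\bigcap_{j=0}^2C^j(\mathbb R;H^{s-j})$ of (1.1), unique in each $L^\infty((-T,T);H^s)$. Moreover*
$$\psi(t)=e^{-i\int_0^tE(U(\tau))d\tau}S(U(t))+\varepsilon(t),\tag{1.2}$$
*the limits $U(\pm\infty)$ exist, and for $1\le q\le\infty$,*
$$\|\dot U\|_{L^q(\mathbb R)}\le C(U_0)\|z_0\|^2,\qquad \|\varepsilon\|_{L^\infty(\mathbb R;H^s)\cap L^2(\mathbb R;\mathcal D)}\le C(U_0)\|z_0\|.\tag{1.3}$$

At the origin one sets $r(0)=0$ and $\Psi(0,0)=0$. Theorem 1 assumes no Fermi golden rule, so it applies whenever the objects in the original statement exist.

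We also construct these objects. Let $F_k$, $k\ge4$, be the first nonzero homogeneous Taylor term of $F$. For $\phi\in\mathcal E_0$ and $a\in\mathcal E_1$, put
$$w=\tfrac12\big(d^2F_k(\phi)a+i\,d^2F_k(\phi)(ia)\big),\qquad \Gamma(\phi,a)=\operatorname{Im}\big(w,(H-\lambda_0+\omega-i0)^{-1}P_cw\big).$$
Thus $w$ is the part of $d^2F_k(\phi)a$ that is antilinear in $a$. The golden rule is:

**(FGR)** $\Gamma(\phi,a)>0$ for all nonzero $\phi$ and $a$.

**Theorem 2.** *(i) If $F((u_1+u_2K)z)=F(z)$ whenever $|u_1|^2+|u_2|^2=1$, then (S) holds. (ii) (S) and (FGR) imply (X).*

These hypotheses differ from the printed ones in two respects. The full invariance in (i) is used in [2, Proposition 1.1] but is not listed among its assumptions. The printed golden rule has all of $d^2F(\phi)a$, for one vector $a$, in place of $w$. Section 6 gives examples explaining both corrections.

The order of quantifiers in [2] also suggests that $C$ is independent of $U_0$. We do not prove that version, because it is false under (FGR).

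**Theorem 3.** *Assume (S) and (FGR), and put $\kappa=|U_0|^{k-2}$. If $r$ is small enough then, with constants independent of $U_0$,*
$$\|\varepsilon\|_{L^\infty H^s}+\|P_c\varepsilon\|_{L^2\mathcal D}+\kappa\|\varepsilon\|_{L^2\mathcal D}\lesssim\|z_0\|,\qquad \|\dot U\|_{L^q}\lesssim\kappa^{-2/q}\|z_0\|^2 .$$
*For each small $U_0\ne0$ there are arbitrarily small $z_0\ne0$ for which every representation (1.2) has $\|P_d\varepsilon\|_{L^2(\mathbb R_+)}\gtrsim\kappa^{-1}\|z_0\|$.*

### Previous work and what is new

The only earlier proof that I know is [2]. It uses endpoint Strichartz theory, expansions of the unstable eigenfunctions, Besov product estimates and an invariant manifold construction, followed by nested fixed-point arguments for the radiation and for $U$. The later Dirac results [4, 5] use Hamiltonian normal forms under different spectral hypotheses. Schrödinger analogues include [7, 10, 12].

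Theorem 1 is proved in Sections 2–4. There are three simplifications.

1. We project onto $\operatorname{Ran}P_c$ along $N\oplus X_+$. The linearized estimates then follow from Young's inequality.
2. In suitable coordinates the standing waves are equilibria, the linear part is block diagonal, and the whole nonlinearity lies in $L^1_tH^s$. A bootstrap replaces the nested fixed points.
3. The coefficient that could cause exponential growth in the variational equation lies in $L^2_t$. This gives $C^\infty$ regularity on one fixed neighbourhood.

Several ideas are borrowed. Nakanishi, Phan and Tsai [8] observed, for Schrödinger equations, that uniform forward estimates hold when the stable modes are kept with the continuous spectrum, and fail otherwise. Lemma 5 is a singular decay estimate in the spirit of [8, 9]. We keep a time-dependent phase in the propagator as in [12], and use Kato's intertwining operator [6] and the weighted spaces of [11]. No result of [2] is used. Beyond textbook analysis, we need only two estimates for $e^{-itH}$ from [1], which [2] also imports.

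## 2. Estimates for $H$

We may assume $\sigma\le3$. Write $\|f\|_{\rm loc}=\|f\|_{H^s_{-6}}$, and note that $H^s\subset\mathcal D\subset H^s_{-6}\cap L^\infty$. Call an operator *localized* if it is bounded from $H^s_{-6}$ to $\Sigma$, and denote that norm by $\|\cdot\|_*$. On a time interval put
$$\mathrm{St}=L^\infty H^s\cap L^2\mathcal D,\qquad \mathrm{St}'=L^1H^s+L^2\Sigma .$$
Constants in $\lesssim$ are independent of $U$, whereas $C$ may depend on $U$. The symbol $o(1)$ refers to $U\to0$.

We quote [1, Theorem 1.2 and Proposition 2.2]. If $0\le\theta\le1$ and $a-b\ge2+\theta$, then
$$\|e^{-itH}P_c\|_{B^a_{1,2}\to B^b_{\infty,2}}\lesssim\min\big(|t|^{-1+\theta/2},|t|^{-1-\theta/2}\big).\tag{2.1}$$
If $\chi$ is smooth, vanishes near $[-m,m]$, and is constant near each of $\pm\infty$, then
$$\|e^{-itH}\chi(H)\|_{L^2_\tau\to L^2_{-\tau}}\lesssim\langle t\rangle^{-\tau}\qquad(\tau\ge0).\tag{2.2}$$

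We also use some elementary facts. The eigenfunctions of $H$ are Schwartz functions. By ellipticity, $\|f\|_{H^j_\tau}\simeq\sum_{l\le j}\|H^lf\|_{L^2_\tau}$. Hence weighted $L^2$ bounds for functions of $H$ extend to $H^s$, by commuting with $H$ and interpolating. Finite propagation speed and Fourier inversion give
$$\|e^{-itH}\|_{H^r_\tau\to H^r_\tau}\lesssim\langle t\rangle^{|\tau|},\qquad \|\varphi(H)\|_{H^r_\tau\to H^r_\tau}\lesssim\|\varphi\|_{H^7(\mathbb R)}\qquad(r\ge0,\ |\tau|\le6).\tag{2.3}$$

**Lemma 4.** *(i) $\int_{\mathbb R}\|e^{-itH}P_c\|_{\Sigma\to\mathcal D}\,dt<\infty$.*

*(ii) If $\dot g=-iHg+i\nu(t)g+h$ with $\nu$ real, then $\|P_cg\|_{\rm St}\lesssim\|g(0)\|+\|h\|_{\rm St'}$.*

*Proof.* Write $P_c=\chi(H)+\chi_0(H)P_c$, with $\chi$ as in (2.2) and $\chi_0\in C_c^\infty$. The operator $\chi_0(H)$ maps $L^2_\sigma$ into $H^4_\sigma\subset B^4_{1,2}$, and $B^1_{\infty,2}\subset L^2_{-\sigma}$. So (2.1) with $\theta=1$, (2.2) and unitarity give
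$$\|e^{-itH}P_c\|_{L^2_\sigma\to L^2_{-\sigma}}\lesssim\langle t\rangle^{-3/2}.$$
Now take $\theta=\min(1,s-\beta-2)>0$. The right side of (2.1) is integrable and $\Sigma\subset B^s_{1,2}$, so (i) follows.

Both kernels are integrable. Thus $TT^*$ and Young's inequality show that $e^{-itH}P_c$ maps $L^2$ into $L^2_t(L^2_{-\sigma}\cap B^{-1-\theta/2}_{\infty,2})$. Commute with $H$, using ellipticity also in the Besov scale. Since $\lfloor s\rfloor-1-\theta/2>\beta$, this proves (ii) for $h=\nu=0$. The dual of the $L^2_tL^2_{-\sigma}$ estimate similarly gives
$$\Big\|\int e^{itH}P_ch\,dt\Big\|\lesssim\|h\|_{L^2\Sigma}.\tag{2.4}$$
Sources in $L^1H^s$ are handled by Minkowski's inequality. Sources in $L^2\Sigma$ are handled by (2.4), (i) and Young's inequality. A scalar phase removes $\nu$. ∎

## 3. The linearized flow

Assume (S), and write
$$L=A+B,\qquad A=-i(H-E),\qquad B=-i\,d^2F(S).$$
Since $H^s$ is an algebra, $\|B\|_*\lesssim\kappa$. Here $\kappa=|U|^2$ for Theorem 1, and $\kappa=|U|^{k-2}$ for Theorems 2 and 3.

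The operator $L$ is skew with respect to $\Omega$. Differentiating the identities in (S) gives $iS\in N$, $LN\subset\mathbb R\,iS$ and $L(iS)=0$. Thus $N$ is invariant and $L^2N=0$. Since $dS(U)u=u+O(|U||u|)$ in $\Sigma$, the form $\Omega$ is nondegenerate on $N$, and
$$|P_0f|\lesssim|U|\,\|f\|_{\rm loc}\qquad\text{if }\Omega(f,N)=0.\tag{3.1}$$

The next lemma says that unstable modes are outgoing, however weak the instability is.

**Lemma 5.** *Assume (X). Then $X_+\subset\Sigma$, and for small $U$ and all $\xi\in X_+$,*
$$\|\xi\|_{\rm loc}\lesssim|P_1\xi|,\qquad |P_0\xi|\lesssim|U||P_1\xi|,\qquad \int_0^\infty\|e^{tA}P_c\xi\|_{\rm loc}\,dt\lesssim\kappa|P_1\xi| .$$

*Proof.* Elliptic regularity gives $X_+\subset H^s$. Put $Z=L|_{X_+}$. Differentiating $e^{\tau A}e^{-\tau Z}\xi$ and integrating in $\tau$ gives
$$\xi=\int_0^\infty e^{\tau A}Be^{-\tau Z}\xi\,d\tau.\tag{3.2}$$
By (2.3), $\xi\in\Sigma$. Since $X_+=L^2X_+$ and $L^2N=0$, the estimate (3.1) holds on $X_+$.

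Let $\xi$ be a complexified eigenvector with eigenvalue $\zeta$. By (3.2) and Lemma 4(i), $\|P_c\xi\|_{\rm loc}\lesssim\kappa\|\xi\|_{\rm loc}$. With (3.1) this gives $\|\xi\|_{\rm loc}\lesssim|P_1\xi|$. The equation $(\zeta-A)P_1\xi=P_1B\xi$ then shows that $\zeta=\pm i\omega+o(1)$.

Give $X_+$ the norm $|\xi|_X^2=\sum_{j=0}^3\|Z^j\xi\|_{\rm loc}^2$. By Cayley–Hamilton, $Z$ is uniformly bounded in this norm. Its Schur triangular form then gives $|e^{-\tau Z}\xi|_X\lesssim\langle\tau\rangle^3|\xi|_X$ for $\tau\ge0$.

Take $\chi\in C_c^\infty(-\infty,-m)$ equal to one near $\lambda_0-\omega$. By (3.2) and (2.2), for $t\ge0$,
$$\|e^{tA}\chi(H)\xi\|_{\rm loc}\lesssim\kappa|\xi|_X\int_0^\infty\frac{\langle\tau\rangle^3}{\langle t+\tau\rangle^{6}}\,d\tau\lesssim\kappa\langle t\rangle^{-2}|\xi|_X .$$

For the other energies, let $\mathsf q$ be the characteristic polynomial of $Z$. Since $A-Z=-B$ on $X_+$,
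$$\mathsf q(A)\xi=\mathsf q(A)\xi-\mathsf q(Z)\xi=\sum_{j=0}^3A^jf_j,\qquad \|f_j\|_\Sigma\lesssim\kappa|\xi|_X .$$
The zeros of $\lambda\mapsto\mathsf q(-i(\lambda-E))$ lie within $o(1)$ of $\lambda_0-\omega$ or $\lambda_1$. Hence
$$(P_c-\chi(H))\xi=\sum_j\varphi_j(H)P_cf_j,$$
with $\varphi_j$ uniformly bounded in $H^7(\mathbb R)$. By (2.3), this vector has $\Sigma$-norm $\lesssim\kappa|\xi|_X$. Lemma 4(i) now gives
$$\|P_c\xi\|_{\rm loc}+\int_0^\infty\|e^{tA}P_c\xi\|_{\rm loc}\,dt\lesssim\kappa|\xi|_X .$$

It remains to bound $|\xi|_X$. We have $\|\xi\|_{\rm loc}\lesssim|P_1\xi|+|U||\xi|_X$ and $|P_1Z\xi|\lesssim|P_1\xi|+\kappa|\xi|_X$. Applying these to the vectors $Z^j\xi$ gives $|\xi|_X\lesssim|P_1\xi|+|U||\xi|_X$. Thus $|\xi|_X\lesssim|P_1\xi|$. ∎

In particular $P_1:X_+\to\mathcal E_1$ is an isomorphism. Every $f$ therefore has a unique decomposition
$$f=dS(U)u+\xi+Qf,\qquad \xi\in X_+,\quad P_dQf=0,\quad |u|+|P_1\xi|\lesssim|P_df|.\tag{3.3}$$
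The operator $1-Q$ is localized, with a norm depending on $U$. However, $Qf=P_c(f-dS(U)u-\xi)$, so Lemmas 4(i) and 5 give the *uniform* bound
$$\int_0^\infty\|e^{tA}Q\|_{\Sigma\to H^s_{-6}}\,dt\lesssim1.\tag{3.4}$$

Because $\ker Q=N\oplus X_+$ is invariant, $QL=(A+QB)Q$. Suppose that $\eta\in C([0,T];H^s)$ solves $\dot\eta=(L+i\nu(t))\eta+h$, with $\nu$ real. Then $g=Q\eta$ solves
$$\dot g=(A+i\nu)g+QBg+\tilde h,\qquad \tilde h=Qh+\nu[Q,i]\eta,$$
and $[Q,i]$ is localized. By (3.4) and Young's inequality, the Duhamel integral of $QBg$ has $L^2H^s_{-6}$ norm $\lesssim\kappa\|g\|_{L^2H^s_{-6}}$. We absorb it and use Lemma 4(ii). Applying that lemma again, with $QBg$ as a source, we get
$$\|g\|_{L^2H^s_{-6}}\lesssim\|g(0)\|+\|\tilde h\|_{\rm St'},\qquad \|g\|_{\rm St}\le C\big(\|g(0)\|+\|\tilde h\|_{\rm St'}\big).\tag{3.5}$$

**Spectral projections.** By (3.5), $Qe^{tL}$ is bounded for $t\ge0$. Every unstable generalized eigenvector therefore lies in $\ker Q$, hence in $X_+$.

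Since $B$ is relatively compact, the spectrum of $L$ off the imaginary axis is discrete. Since $L$ is $\Omega$-skew, the stable space $X_-$ also has dimension four, and the Riesz projections $\pi_\pm$ onto $X_\pm$ are $\Omega$-adjoint to each other. The arguments above apply backward in time, with $(-A,-B,X_-)$ in place of $(A,B,X_+)$.

The projections $\pi_\pm$ are localized and smooth in $U\neq0$. Indeed, $\mathcal R=(\zeta-A)^{-1}$ is holomorphic off the imaginary axis on $H^s_{\pm6}$, by (2.3). Hence
$$\pi_\pm=\frac1{2\pi i}\oint\mathcal R(1-B\mathcal R)^{-1}B\mathcal R\,d\zeta .$$
Here $B\mathcal R$ is compact on $\Sigma$, so $1-B\mathcal R$ is invertible there when $\zeta$ is not an eigenvalue.

Let $\pi_0$ be the $\Omega$-orthogonal projection onto $N$. It is also localized and smooth. Then $\pi_c=1-\pi_0-\pi_+-\pi_-$ projects onto $\mathcal H_c(U)$, and all four projections commute with $L$.

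**Proposition 6.** *For each small $U\ne0$ there are $\delta_0,C>0$ with the following property. Let $z$ be continuous with values in $\mathcal H_c(U)$ on $[0,T]$ or $[-T,0]$. Suppose that*
$$\dot z=(L+i\nu(t)+b(t))z+h,\qquad \nu(t)\in\mathbb R,\quad |\nu(t)|+\|b(t)\|_*\le\delta_0 .$$
*Then $\|z\|_{\rm St}\le C(\|z(0)\|+\|h\|_{L^1H^s})$.*

*Proof.* We have $z=\pi_cQz$. Apply (3.5). The terms $Qbz$ and $\nu[Q,i]z$ have $L^2\Sigma$ norm at most $C\delta_0\|z\|_{\rm St}$, and are absorbed. For negative times use $X_-$. ∎

## 4. Proof of Theorem 1

Fix a small $U_*\ne0$. In this section all constants may depend on $U_*$, and $L,\pi_j$ without an argument are evaluated at $U_*$.

### Step 1. Coordinates

Write $\psi=e^{-i\theta}(S(U)+\eta)$, with $\dot\theta=E(U)$, $\theta(0)=0$ and $\pi_0(U)\eta=0$. Equation (1.1) becomes
$$dS(U)\dot U+\dot\eta=L(U)\eta+n(U,\eta),\tag{4.1}$$
where $n=-i[\nabla F(S+\eta)-\nabla F(S)-d^2F(S)\eta]$.

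For $U$ near $U_*$ put
$$R(U)=\sum_{j\in\{0,+,-,c\}}\pi_j(U)\pi_j .$$
Then $R-1$ is localized, is smooth in $U$, and vanishes at $U_*$. Also $\pi_j(U)R=R\pi_j$. Thus $\mathcal L(U)=R^{-1}L(U)R$ commutes with every $\pi_j$, and
$$\mathcal L(U)=L+R^{-1}\sum_j\pi_j(U)(L(U)-L)\pi_j=L+i\nu(U)+b(U).\tag{4.2}$$
Here $\nu=E(U)-E(U_*)$, and $b$ is localized, smooth and zero at $U_*$.

Set $\eta=R(U)y$ with $y\in H^s\cap\ker\pi_0$. The map $\Theta(U,y)=S(U)+R(U)y$ has invertible differential near $(U_*,0)$. So (4.1) is equivalent to
$$(\dot U,\dot y)=(0,\mathcal L(U)y)+\mathcal N(U,y),\qquad \mathcal N=d\Theta(U,y)^{-1}n(U,R(U)y).\tag{4.3}$$

Since $s>3/2$, the map $\mathcal N$ is smooth, and each of its derivatives is bounded on a fixed small ball. Moreover
$$\|\mathcal N\|\le C\|y\|_{\mathcal D}^2,\qquad \|d\mathcal N\|\le C\|y\|_{\mathcal D}.\tag{4.4}$$
To see this, use $d^3F(0)=0$ to write
$$n=\int_0^1(1-\tau)M(S+\tau\eta)[S+\tau\eta,\eta,\eta]\,d\tau$$
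with a smooth tensor $M$. The algebra and tame product estimates give
$$\|S\otimes\eta\otimes\eta\|\lesssim\|\eta\|^2_{H^s_{-\sigma}},\qquad \|\eta\otimes\eta\otimes\eta\|\lesssim\|\eta\|_\infty^2\|\eta\| .$$
This proves the first bound. After one differentiation, a factor $S\otimes\eta$ or $\eta\otimes\eta$ remains, and its $H^s$ norm is $\lesssim\|\eta\|_{\mathcal D}$. This proves the second.

### Step 2. One contraction

Write $\mathbf x=(U-U_*,y)$ and $y=z+\xi$, where $z=\pi_cy$. Put $\Pi\mathbf x=(U-U_*,z)$. Then (4.3) reads
$$\dot{\mathbf x}=\Lambda\mathbf x+\mathbf f(\mathbf x),\qquad \Lambda=0\oplus L,$$
where $d\mathbf f(0)=0$, and $\mathbf f=0$ when $y=0$. Multiply $\mathbf f$ by a smooth cutoff in $\|\mathbf x\|/\delta$, equal to one for $\|\mathbf x\|\le\delta$. Keeping the notation, we now have $\|d\mathbf f\|\le C\delta$ everywhere.

By Proposition 6, $e^{t\Lambda}\Pi$ is bounded. Choose $\gamma>0$ with $\|e^{\mp tL}\pi_\pm\|\le Ce^{-2\gamma t}$ for $t\ge0$. Let $\mathcal C_\mu$ be the space of continuous paths with finite norm $\|v\|_\mu=\sup_te^{-\mu|t|}\|v(t)\|$. The operator
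$$\mathcal Kh(t)=\int_0^te^{(t-\tau)\Lambda}\Pi h\,d\tau+\int_{-\infty}^te^{(t-\tau)\Lambda}\pi_-h\,d\tau-\int_t^\infty e^{(t-\tau)\Lambda}\pi_+h\,d\tau$$
is bounded on $\mathcal C_\gamma$. A path in $\mathcal C_\gamma$ solves the truncated equation with $\Pi\mathbf x(0)=p$ exactly when
$$\mathbf x=e^{t\Lambda}p+\mathcal K\mathbf f(\mathbf x).$$
For small $\delta$ this is a contraction. Call its unique solution $\mathbf x_p$.

In the same way, if $\|D(t)\|\le C\delta$, the linear problem
$$\dot v=(\Lambda+D(t))v+h,\qquad \Pi v(0)=v_0\tag{4.5}$$
has a unique solution in $\mathcal C_\gamma$, with $\|v\|_\gamma\le C(\|v_0\|+\|h\|_\gamma)$. Moving the origin of time to $t$ gives
$$\|v(t)\|\le C\|\Pi v(t)\|+C\sup_\tau e^{-\gamma|\tau-t|}\|h(\tau)\|.\tag{4.6}$$
The difference of two solutions of the truncated equation satisfies (4.5) with $h=0$. For fixed $t$, compare $\mathbf x_p$ with the equilibrium $(U(t)-U_*,0)$. This gives
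$$\|\xi(t)\|\le C\|z(t)\|.\tag{4.7}$$

### Step 3. The cutoff is never active

Suppose $\|\mathbf x_p\|\le\delta$ on $[0,T]$, and put $M_T=\|y\|_{\mathrm{St}[0,T]}$. By (4.4), $\|\mathcal N\|_{L^1\cap L^\infty}\le CM_T^2$. Proposition 6 and (4.2) give
$$\|z\|_{\rm St}\le C\|z(0)\|+CM_T^2 .$$

The finite-dimensional component satisfies
$$\dot\xi=L\xi+O(\delta\|\xi\|+\|\mathcal N\|).\tag{4.8}$$
Integrate its stable part from $0$ and its unstable part from $T$. Young's inequality gives
$$\|\xi\|_{\rm St}\le C\big(\|\xi(0)\|+\|\xi(T)\|+\delta\|\xi\|_{\rm St}+M_T^2\big).$$
Using (4.7), we conclude that
$$M_T\le C\|z(0)\|+CM_T^2,\qquad \|\dot U\|_{L^1\cap L^\infty}\le CM_T^2 .$$

Let $\|p\|<\delta'$, with $\delta'$ small enough. Continuity in $T$ gives $M_T\le2C\|z(0)\|$ and $\|\mathbf x_p\|\le\delta/2$ for all $T$. Negative times are treated identically. Thus $\mathbf x_p$ solves (4.3) on $\mathbb R$, and
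$$\|y\|_{\mathrm{St}(\mathbb R)}\le C\|z(0)\|,\qquad \|\dot U\|_{L^1\cap L^\infty}+\sup_t\|\xi(t)\|\le C\|z(0)\|^2.\tag{4.9}$$
For the bound on $\xi$, integrate (4.8) from $\pm\infty$ and absorb $C\delta\sup\|\xi\|$.

### Step 4. Smoothness

For $\|p\|,\|p'\|<\delta'$, take $D=\int_0^1d\mathbf f(\mathbf x_p+\tau(\mathbf x_{p'}-\mathbf x_p))\,d\tau$ in (4.5). We claim that, without decreasing $\delta'$,
$$\|v\|_\mu\le C_\mu(\|v_0\|+\|h\|_\mu)\qquad\text{for every }0<\mu\le\gamma.\tag{4.10}$$

Normalize the bracket to one, and take $t\ge0$. Put $\varrho=\|y_p\|_{\mathcal D}+\|y_{p'}\|_{\mathcal D}$, which is bounded in $L^2_t$ by (4.9). Write $\Pi v=(u,v_c)$ and $J=\varrho\|v\|+\|h\|$. By (4.2) and (4.4),
$$|\dot u|\le CJ,\qquad \dot v_c=(L+i\nu(t)+b(t))v_c+O(|u|+J),$$
with $\nu,b$ as in Proposition 6. Therefore
$$\|\Pi v(t)\|\le C(1+t)+C\int_0^t(1+t-\tau)J(\tau)\,d\tau .$$
By (4.6) and Cauchy–Schwarz, $\varphi(t)=e^{-\mu t}\|v(t)\|$ satisfies
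$$\varphi(t)\le C_\mu+C\int_0^t(1+t-\tau)e^{-\mu(t-\tau)}\varrho\varphi\,d\tau\le C_\mu+C_\mu\Big(\int_0^t\varrho^2\varphi^2\,d\tau\Big)^{1/2}.$$
Square and apply Gronwall's inequality. Negative times are the same, so (4.10) holds.

Let $\mathcal G_p(v_0,h)$ be the solution of (4.5) with $D=d\mathbf f(\mathbf x_p)$. By (4.10), $p\mapsto\mathbf x_p$ is Lipschitz into every $\mathcal C_\mu$. Taylor's formula gives
$$\mathbf x_{p'}-\mathbf x_p=\mathcal G_p(p'-p,h),\qquad \|h\|_\mu\le C\|\mathbf x_{p'}-\mathbf x_p\|^2_{\mu/2}.$$
Hence $d\mathbf x_p=\mathcal G_p(\cdot,0)$ in every $\mathcal C_\mu$. Likewise $d^j\mathbf f(\mathbf x_p)$ has derivative $d^{j+1}\mathbf f(\mathbf x_p)d\mathbf x_p$. Finally,
$$\mathcal G_{p'}-\mathcal G_p=\mathcal G_{p'}\big(0,[d\mathbf f(\mathbf x_{p'})-d\mathbf f(\mathbf x_p)]\mathcal G_p\big).$$
So $\mathcal G_p$, with sources in $\mathcal C_\mu$ and values in $\mathcal C_{\mu'}$, is differentiable in $p$ whenever $0<\mu<\mu'\le\gamma$. Its derivative is $\mathcal G_p(0,d^2\mathbf f(\mathbf x_p)[d\mathbf x_p,\mathcal G_p])$.

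Each of these derivatives is a finite composition of the maps $\mathcal G_p$ and $d^j\mathbf f(\mathbf x_p)$, and each factor costs an arbitrarily small increase of the exponent. By induction they are all $C^\infty$. In particular $p\mapsto\mathbf x_p(0)$ is $C^\infty$ on $\|p\|<\delta'$.

### Step 5. Conclusion

For $U_0$ near $U_*$ and small $z_0\in\mathcal H_c(U_0)$, take $p=(U_0-U_*,R(U_0)^{-1}z_0)$. Define
$$\Psi(U_0,z_0)=R(U_0)\xi(0),\qquad \varepsilon=e^{-i\theta}R(U)y .$$
Then $\Psi$ is smooth, and (4.9) gives all the estimates and the limits of $U$.

The definition does not depend on $U_*$ when $z_0$ is small. Indeed, a solution of (4.1) built from another base point stays within $C\|z_0\|$ of $(U_0,0)$. It is therefore a bounded solution of the truncated equation at $U_*$, with the same $p$, and so equals $\mathbf x_p$.

Cover the punctured ball by a locally finite family of these neighbourhoods. Locally only finitely many constants and smallness conditions occur, so a partition of unity gives $r$ and $C$. The isomorphisms $P_1:X_\pm(U)\to\mathcal E_1$ provide a smooth frame identifying $X_+\oplus X_-$ with $\mathbb R^8$.

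Finally, $\psi\in C(\mathbb R;H^s)$ and (1.1) give $\psi\in C^1H^{s-1}\cap C^2H^{s-2}$. Uniqueness follows from Gronwall's inequality in $L^2$, since $H^s\subset L^\infty$. ∎

## 5. Proof of Theorem 2

**(i)** For $E$ near $\lambda_0$, the operator $(H-E)^{-1}(1-P_0)$ is bounded on $\Sigma$ and smooth in $E$, by (2.3). The implicit function theorem solves
$$h=-(H-E)^{-1}(1-P_0)\nabla F(U+h),$$
with $h(U,E)=O(|U|^3)$ smooth. The remaining stationary equation says that $U$ is a critical point of
$$\tfrac12\langle(H-E)(U+h),U+h\rangle+\int F(U+h)=\tfrac12(\lambda_0-E)|U|^2+O(|U|^4).$$

The maps $u_1+u_2K$ are real isometries commuting with $H$ and $\nabla F$, and they act transitively on the spheres of $\mathcal E_0$. Hence $h$ is equivariant and the displayed function is radial. It therefore equals $j(|U|^2,E)$ with $j$ smooth. Solve $\partial_1j=0$ for $E=E(U)$ by the implicit function theorem, and put $S=U+h$.

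**(ii)** We seek $X_+$ as the graph of a map $G:\mathcal E_1\to\ker P_1$. The invariance equation $L(1+G)=(1+G)Z$ reads
$$Z=Z_0+P_1BG,\qquad GZ-AG=(1-P_1)B(1+G),\qquad Z_0=P_1L|_{\mathcal E_1}.\tag{5.1}$$

Suppose that $Z$ is close to $-i\omega$ and that $\|e^{-tZ}\|\le2$ for $t\ge0$. For $D:\mathcal E_1\to\Sigma$ define
$$T_ZD=\int_0^\infty e^{\tau A}P_cDe^{-\tau Z}\,d\tau+D',$$
where $D':\mathcal E_1\to\mathcal E_0$ solves $D'Z-AD'=P_0D$. This last equation is uniquely solvable because $A|_{\mathcal E_0}=o(1)$.

By Lemma 4(i) and dominated convergence, $T_Z$ is bounded into $\operatorname{Hom}(\mathcal E_1,H^s_{-6})$ and is norm-continuous in $(Z,E)$. Let $T^0$ be its value at $(-i\omega,\lambda_0)$. Put $W=d^2F_k(U)$ and $B_0=-iW$, so that $\|B-B_0\|_*=o(\kappa)$. A Neumann series solves $G=T_ZB(1+G)$. For $Z=-i\omega+o(1)$ it gives
$$P_1BG(Z)=Y_0+o(\kappa^2),\qquad Y_0=P_1B_0T^0B_0=O(\kappa^2).\tag{5.2}$$

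Let $a_t=e^{-i\omega t}a$. Write $Wa_t=\sum_\pm e^{\mp i\omega t}w_\pm$, so that $w_-$ is the vector $w$ defining $\Gamma(U,a)$. With $r_\pm=(H-\lambda_0\mp\omega-i0)^{-1}(1-P_1)$, we have
$$(T^0B_0)a_t=-\sum_\pm e^{\mp i\omega t}r_\pm w_\pm,\qquad W(ia_t)=\sum_\pm\pm ie^{\mp i\omega t}w_\pm .$$
The real inner product of these two vectors is $\langle Y_0a_t,a_t\rangle$. Its mean over the period $t_0=2\pi/\omega$ is therefore
$$\operatorname{Im}(w_-,r_-w_-)-\operatorname{Im}(w_+,r_+w_+)=\Gamma(U,a)\ge2c\kappa^2|a|^2,$$
with $c>0$. Here we used that $r_+$ is self-adjoint, and then (FGR), homogeneity and compactness.

Now let $Z=Z_0+Y$ with $\|Y-Y_0\|\le c\kappa^2$. The flow of $Z_0$ conserves the form $\mathsf e(a)=\langle iLa,a\rangle=(\omega+o(1))|a|^2$. Hence
$$\mathsf e(e^{t_0Z}a)-\mathsf e(a)=2\omega\int_0^{t_0}\langle Ya_t,a_t\rangle\,dt+o(\kappa^2)|a|^2\gtrsim\kappa^2\mathsf e(a).$$
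Iterating gives, with $c'>0$ independent of $U$,
$$\|e^{-tZ}\|\le2e^{-c'\kappa^2t}\qquad(t\ge0).\tag{5.3}$$

Thus $Y\mapsto P_1BG(Z_0+Y)$ is defined and continuous on the ball $\|Y-Y_0\|\le c\kappa^2$. By (5.2) it maps the ball into itself. Brouwer's theorem gives a fixed point. By (5.3) and (2.3), the integral defining $G$ converges in $\Sigma$. Integration by parts yields (5.1), which proves (X). ∎

## 6. The constant and the hypotheses

Nothing in this section is needed for Theorems 1 and 2.

### Proof of Theorem 3

Evaluate $L,B,Q,Z$ and the projections at $U_0$. Combining (3.2), (2.4), Lemma 5 and (5.3) gives $\|\xi\|\lesssim|P_1\xi|$ on $X_+$. So $Q$ is uniformly bounded on $H^s$. Section 5 applies with time reversed and the same $\Gamma$, so the corresponding bounds hold for $X_-$.

*Upper bounds.* It suffices to treat $t\ge0$. By (4.1) and Theorem 1,
$$\dot\eta=(L+i\nu)\eta+h,\qquad \|\nu\|_\infty+\|h\|_{\rm St'}\le C(U_0)\|z_0\|^2 .$$
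After decreasing $r$, all source terms below that contain $\nu$ or $h$ have $\mathrm{St}'$ norm at most $\kappa^2\|z_0\|$.

In (3.3) put $\ell f=P_1\xi$, so that $\ell f=P_1f+O(|U_0||P_df|)$. Let $g=Q\eta$ and $a=\ell\eta$. By (3.5), $\|g\|_{L^2H^s_{-6}}\lesssim\|z_0\|$. Also
$$\dot a=Za+\ell Bg+\ell(i\nu\eta+h).\tag{6.1}$$
Since $a$ is bounded, we may integrate from $+\infty$. Then (5.3) gives
$$\|a\|_{L^\infty}+\kappa\|a\|_{L^2}\lesssim\|z_0\| .$$

By (3.1), $\|\eta\|_{\rm loc}\lesssim|a|+\|g\|_{\rm loc}$. Hence $\|B\eta\|_{L^2\Sigma}\lesssim\|z_0\|$, and Lemma 4 gives $\|P_c\eta\|_{\rm St}\lesssim\|z_0\|$. Again by (3.1), $|P_d\eta|\lesssim|a|+\|P_c\eta\|_{\rm loc}$. This proves the bounds on $\varepsilon$.

The first component of $d\Theta(U,0)^{-1}$ is $P_0\pi_0(U)$, which is uniformly bounded. So $|\dot U|\lesssim\|\eta\|_{\mathcal D}^2$ when $r$ is small. This proves the bounds on $\dot U$.

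*Lower bound.* For $\xi\in X_+$ and $\xi'\in X_-$, formula (3.2) and the time-reversed Lemma 5 give
$$|\Omega(\xi,P_c\xi')|=\Big|\int_0^\infty\Omega(Be^{-\tau L}\xi,e^{-\tau A}P_c\xi')\,d\tau\Big|\lesssim\kappa^2|P_1\xi||P_1\xi'| .$$
Thus $\Omega(\xi,\xi')=\Omega(P_1\xi,P_1\xi')+o(1)|P_1\xi||P_1\xi'|$.

Take a unit vector $\phi\in\mathcal E_1$. Since $\phi-\pi_\pm\phi$ is $\Omega$-orthogonal to $X_\mp$, we get $P_1\pi_\pm\phi=\phi+o(1)$. Also $\pi_0\phi=o(1)$. Consequently
$$\|\pi_c\phi\|\lesssim1,\qquad \ell\pi_c\phi=-\phi+o(1).$$
Let $z_0$ be a small multiple of $\pi_c\phi$. Then $|a(0)|\gtrsim\|z_0\|$, whereas (6.1) and (5.3) give
$$|a(0)|\lesssim|a(t)|+(\kappa\sqrt t+\kappa^2)\|z_0\| .$$
So $|a(t)|\gtrsim\|z_0\|$ for a time comparable to $\kappa^{-2}$. Hence $\|P_d\eta\|_{L^2(\mathbb R_+)}\gtrsim\kappa^{-1}\|z_0\|$.

For any other representation, remove the phase to get $S(U)+\eta=S(U')+\varepsilon'$. By (3.1),
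$$\|\eta-\varepsilon'\|_\Sigma\lesssim|U-U'|\lesssim|P_0\varepsilon'|+|U|\|\eta\|_{\rm loc}.\tag{6.2}$$
The last term is $o(1)\kappa^{-1}\|z_0\|$ in $L^2_t$, so the lower bound passes to $P_d\varepsilon'$. ∎

A different choice of $\Psi$ cannot restore uniformity. Suppose that a solution with datum $S(U_0)+z_0+\xi_0$ satisfies (1.2)–(1.3), where $z_0$ and $\xi_0\in X_+\oplus X_-$ are sufficiently small. While it remains in the chart of Step 1, (6.2) gives $\|y\|_{\rm St}\le C\|z_0\|$. Then (4.4) keeps $U$ near $U_0$, so the solution never leaves the chart. Uniqueness in Step 2 gives $\xi_0=\Psi(U_0,z_0)$.

### The two corrected hypotheses

*Symmetry.* Suppose that the upper half of each $U\in\mathcal E_0$ is $g(|x|)e$ with $e\in\mathbb C^2$, as for an $s_{1/2}$ level of a radial potential. The function $F=(|z_1|^2-|z_2|^2)^2$ is invariant under phases and under $K$. If (S) held, letting $U\to0$ along rays would give $P_0\nabla F(U)\in\mathbb RU$ for every $U$. Then $\int F(U)$ would be constant on spheres. But it equals $(|e_1|^2-|e_2|^2)^2\int|g|^4$. So (S) fails.

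*Golden rule.* Let $V=v(x)\alpha_0$ satisfy the standing assumptions, and let $F=\frac14(z^*\alpha_0z)^2$. Then (S) holds by Theorem 2(i). The map $\mathsf Cf=\alpha_0\alpha_2\bar f$ anticommutes with $H$ and $\alpha_0$, so $\lambda_1=-\lambda_0$. It also satisfies $(\mathsf Cf)^*\alpha_0f=0$ pointwise. Therefore
$$e^{tL}\mathsf CS=e^{2iEt}\mathsf CS .$$
This is the known eigenvalue $\pm2iE$ of the Soler model [3]. Such a periodic solution is incompatible with Proposition 6, so (X) fails. Condition (FGR) detects this, since $w=0$ for $a=\mathsf C\phi$. The printed condition instead tests the complex-linear term $(\phi^*\alpha_0\phi)\alpha_0a$, which does not oscillate at the resonant frequency. We do not evaluate that printed quantity for a particular $v$.
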